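\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{thm}

\def\a{\mathfrak a}
\def\b{\mathfrak b}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\q{\mathfrak q}
\def\e{\mathrm e}
\def\R{\mathcal R}
\def\OO{\mathcal O}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Integrally closed ideals with few generators]{The normal Sally module of an integrally closed ideal with few generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an integrally closed $\m$-primary ideal in a regular local ring $(R,\m)$ of dimension $d$. The Rees algebra of $I$ is known to be normal and Cohen-Macaulay when $I$ has at most $d+2$ generators. We determine how far each of the two properties persists. The Rees algebra is normal up to $d+4$ generators. It is Cohen-Macaulay, and so is its normalization, up to $d+7$ generators. The results hold in every characteristic, and both bounds are optimal for every $d\geq 3$. The proof shows that in this range the Sally module of the normal filtration is cyclic.
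\end{abstract}
\maketitle

\section{Introduction}

Normality and Cohen-Macaulayness are the two properties of a Rees algebra which give the best control over the powers of an ideal. In a two-dimensional regular local ring every integrally closed ideal enjoys both, by the theorems of O. Zariski and of J. Lipman and B. Teissier (see \cite{LT81} and \cite[Chapter 14]{HS06}). Both can fail in dimension three, and S. Huckaba and C. Huneke \cite{HH99} showed that the first does not imply the second. One is thus led to look for numerical conditions under which the two-dimensional behavior survives. The simplest is a bound on the number of generators.
\vskip 2mm

Let $(R,\m)$ be a regular local ring of dimension $d\geq2$ and $I$ an integrally closed $\m$-primary ideal. Write $\mu(I)$ for the minimal number of generators of $I$, and
$$
\R(I)=\bigoplus_{n\geq0}I^nt^n\ \subseteq\ \ov{\R}(I)=\bigoplus_{n\geq0}\ov{I^n}t^n
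$$
for the Rees algebra and its normalization. S. Goto \cite{G87} proved that $I$ is normal when $\mu(I)=d$, and C. Ciuperc\u a \cite{C06} treated $\mu(I)=d+1$. N. Endo, S. Goto, J. Hong and B. Ulrich \cite{EGHU} proved that $\R(I)$ is a Cohen-Macaulay normal domain whenever
$$\mu(I)\leq d+2.$$
They also reached $d+3$ for homogeneous ideals of a polynomial ring in characteristic zero. In three variables, M. Ataka and N. Matsuoka \cite{AM} proved normality for monomial ideals with at most seven generators, a bound which is sharp for such ideals. More recently Matsuoka \cite{M26} established normality for some families arising from numerical semigroup rings.

These works leave open the case of an arbitrary ideal with $d+3$ generators, and with it the problem of finding the exact bounds. Our purpose is to solve this problem. In Theorem \ref{main} we prove that
$$
\begin{array}{lcl}
\mu(I)\leq d+4 &\Longrightarrow& \R(I) \mbox{ is normal},\\[1mm]
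\mu(I)\leq d+7 &\Longrightarrow& \R(I) \mbox{ and } \ov{\R}(I) \mbox{ are Cohen-Macaulay}.
\end{array}
$$
No grading is needed, and $R$ may have any characteristic, including mixed characteristic. For each $d\geq3$ normality can fail with $d+5$ generators, and each of the two algebras can fail to be Cohen-Macaulay with $d+8$ generators.
\vskip 2mm

Our tool is the Sally module of W. V. Vasconcelos \cite{V94}, filtered as in M. Vaz Pinto \cite{VP97}. S. K. Masuti, K. Ozeki and M. E. Rossi \cite{MOR} applied this filtration to $\{\ov{I^n}\}$. They split off a first piece, which is a polynomial extension of a module of finite length, and showed that the remaining quotient governs the depth of the associated graded ring. We use their description of the first piece and of the case where the quotient vanishes. They control the quotient through the first normal Hilbert coefficient, which $\mu(I)$ does not bound. We control it through a curve singularity, obtained by cutting $R$ with $d-2$ generic elements of $I$ and one element of $\m$. Few generators force this curve to have genus at most one. Then the quotient vanishes and the first piece is cyclic.

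Section 2 contains the passage from the Sally module to the curve. It relies on the specialization theorems of S. Itoh \cite{I92} and of Hong and Ulrich \cite{HU14}. Behind it lies the fact that rational and elliptic surface singularities have normal reduction number at most one and two, respectively \cite{LT81,O17}. We give a direct argument, because the residue fields that arise need not be perfect. In Section 3 we prove the main result. Section 4 presents some consequences and the examples, one of which is analyzed by means of the main theorem of \cite{MOR}.

\section{From the Sally module to a curve}

In this section $(R,\m)$ is an excellent normal Cohen-Macaulay local domain of dimension $d\geq 2$ with infinite residue field $k$. We fix an integrally closed $\m$-primary ideal $I=(g_0,\ldots,g_m)$ and a minimal reduction $J$ of $I$. Let $G(I)$ and $\ov{G}(I)$ be the associated graded rings of $\{I^n\}$ and $\{\ov{I^n}\}$, and let $\ov{\e}_i(I)$ be the Hilbert coefficients of the second filtration. Length is denoted by $\ell$.

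The normal Sally module and its second quotient are the graded $\R(J)$-modules
$$
\ov{S}=\bigoplus_{n\geq1}\ov{I^{n+1}}/J^nI \qquad\mbox{and}\qquad \ov{C}=\bigoplus_{n\geq2}\ov{I^{n+1}}/J^{n-1}\ov{I^2}.
$$
We shall use the following results.
\begin{itemize}
\item[(A)] If $\q$ is a parameter ideal of $R$, then $\q\cap\ov{\q^2}=\q\,\ov{\q}$ \cite{H87,I88}. In particular $J\cap\ov{I^2}=JI$.
\item[(B)] There is an exact sequence
$$0\to(\ov{I^2}/JI)[X_1,\ldots,X_d](-1)\to\ov{S}\to\ov{C}\to0.$$
The same holds with $I^n$ in place of $\ov{I^n}$ throughout, since $J\cap I^2=JI$ \cite[Definition 2.1 and Lemma 2.8]{MOR}.
\item[(C)] $\ov{C}=0$ if and only if $\ov{\e}_2(I)=\ov{\e}_1(I)-\ov{\e}_0(I)+\ell(R/I)$ \cite[Theorem 2]{I92}. If so, then $\ov{G}(I)$ is Cohen-Macaulay and $\ov{\e}_2(I)=\ell(\ov{I^2}/JI)$ \cite[Corollary 2.9]{MOR}.
\end{itemize}

\begin{defn}
For $g\in\{0,1\}$ we say that $I$ has property $(\mathrm{P}_g)$ if $\ov{C}=0$ and the $R$-module $\ov{I^2}/JI$ can be generated by $g$ elements.
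\end{defn}

This does not depend on $J$. For the vanishing of $\ov{C}$ this is clear from (C). When $\ov{C}=0$, the sequence $Jt$ is regular on $\ov{G}=\ov{G}(I)$ and $\ov{G}/(Jt)$ vanishes in degrees greater than two. Hence $\ov{I^2}/JI=[\ov{G}/(Jt)]_2\cong[H^d_{\ov{G}_+}(\ov{G})]_{2-d}$.
\vskip 2mm

To state our criterion, suppose that $R$ is regular. Choose a flat local homomorphism $R\to R^\sharp$ of Noetherian rings such that $\m R^\sharp$ is maximal and $R^\sharp/\m R^\sharp$ is an algebraic closure $\bar k$ of $k$ \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}. For $x\in\m\setminus\m^2$ the ring
$$Q=R^\sharp/xR^\sharp$$
is regular of dimension $d-1$. Assign positive integer weights $w_1,\ldots,w_{d-1}$ to a regular system of parameters $y_1,\ldots,y_{d-1}$ of $Q$. Let $Q_j$ be the ideal generated by the monomials of weight at least $j$, so that $\bigoplus Q_j/Q_{j+1}=\bar k[y_1,\ldots,y_{d-1}]$.

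Let $\rho$ be the largest integer with $IQ\subseteq Q_\rho$. Let $V$ be the image of $IQ$ in $Q_\rho/Q_{\rho+1}$; it is spanned by the images $v_i$ of the $g_i$. With indeterminates $u_{ji}$, for $1\leq j\leq d-2$ and $0\leq i\leq m$, we put
$$
K=\bar k(u_{ji}),\qquad G_V=K[y_1,\ldots,y_{d-1}]\Big/\Big(\sum_iu_{ji}v_i\ \Big|\ 1\leq j\leq d-2\Big),
$$
and $\alpha=(d-2)\rho-\sum_i w_i$.

\begin{prop}\label{criterion}
Suppose that $R$ is regular and that $G_V$ is reduced of dimension one. Then the following hold.
\begin{enumerate}
\item If $\alpha\leq0$, then $I$ has property $(\mathrm{P}_0)$.
\item If $\alpha=1$, then $I$ has property $(\mathrm{P}_1)$.
\end{enumerate}
\end{prop}

The proof requires five lemmas. The first lowers the dimension, and is essentially contained in \cite{I92,HU14}.

\begin{lem}\label{special}
Let $d\geq3$. Put $R'=R[u_0,\ldots,u_m]_{\m R[u]}$, $a=\sum u_ig_i$, $R_1=R'/(a)$ and $I_1=IR_1$.
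\begin{enumerate}
\item $R_1$ is an excellent normal Cohen-Macaulay local domain and $I_1$ is integrally closed. The scheme $\Proj\ov{\R}(I_1)$ is the zero scheme of $at$ in $\Proj\ov{\R}(IR')$.
\item If $I_1$ has property $(\mathrm{P}_g)$, then so has $I$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\Spec C$ be the chart of $\Proj\ov{\R}(I)$ on which $g_i$ generates $I$. Then $C[u]/(a/g_i)$ is a polynomial ring over $C$. So the zero scheme $X_1$ of $at$ is normal, and $I\OO_{X_1}=\OO_{X_1}(1)$ is invertible and ample. In particular the punctured spectrum of $R_1$ is normal. As $R_1$ is Cohen-Macaulay of dimension at least two, it is a normal domain, and $X_1$ is the normalized blow-up of $I_1$. That an integrally closed ideal of height at least two in an excellent normal domain stays integrally closed modulo a generic element is the specialization theorem of \cite{HU14}.

(2) Since $\ov{I^{n+1}}:I=\ov{I^n}$ for all $n$, the generic combination $at$ is regular on $\ov{G}(IR')$. Hence $\ov{\R}(IR')/(at)=\bigoplus\ov{I^n}R_1t^n$, and the filtration $\{\ov{I^n}R_1\}$ has the Hilbert coefficients $\ov{\e}_i(I)$ for $i\leq d-1$. By (1) we have $\ov{I^n}R_1=\ov{I_1^n}$ for $n\gg0$. Therefore $\ov{\e}_i(I_1)=\ov{\e}_i(I)$ for $i\leq2$. Also $\ell(R_1/I_1)=\ell(R/I)$, so (C) gives $\ov{C}=0$.

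Let $J'$ be generated by $a$ and by lifts of the generators of a minimal reduction $J_1$ of $I_1$. By (1) it is a minimal reduction of $IR'$. The map
$$\ov{I^2}R'/J'I\longrightarrow\ov{I_1^2}/J_1I_1$$
is injective by (A), and both modules have length $\ov{\e}_2(I)$ by (C). So it is an isomorphism. Thus $IR'$, and hence $I$, has property $(\mathrm{P}_g)$.
\end{proof}

In the next two lemmas $d=2$. We write $J=(a,b)$, $X=\Proj\ov{\R}(I)$ and $H=H^1(X,\OO_X)$, and we fix $0\neq x\in\m$. The module $H$ has finite length, and $H^0(X,\OO_X(n))=\ov{I^n}$ for $n\geq0$. Since $X$ is covered by two affine open sets, $H^1$ is right exact on coherent sheaves.

The use of a minimal subscheme in the following proof is modeled on R\"ohr's vanishing theorem \cite{R95}. Compare its applications to normal reduction numbers in \cite{O17,NNO}.

\begin{lem}\label{vanishing}
Let $d=2$ and $g=\ell(0:_Hx)$. Then $H^1(X,\OO_X(n))=0$ for all $n\geq g$. If $g\leq1$, then $I$ has property $(\mathrm{P}_g)$.
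\end{lem}

\begin{proof}
Suppose that $H^1(\OO_X(n))\neq0$ with $n\geq0$. By Serre vanishing, $H^1(\OO_Z(n))\neq0$ for the subscheme $Z$ defined by a high power of $I\OO_X$. Replace $Z$ by a closed subscheme which is minimal with this property. Then no closed point is an associated point of $Z$. Put $M=H^0(\OO_Z(n))$.

Choose a nonzero $R$-linear map $\lambda$ from $H^1(\OO_Z(n))$ to the injective hull $E(k)$ of $k$. If $0\neq s\in M$, the zero scheme $Z'$ of $s$ is smaller than $Z$, so $H^1(\OO_{Z'}(n))=0$. Hence $s:H^1(\OO_Z)\to H^1(\OO_Z(n))$ is surjective. It follows that $s\mapsto\lambda\circ s$ embeds $M$ in $\Hom_R(H^1(\OO_Z),E(k))$.

Let $j\geq1$ be least with $x^j\OO_Z=0$. Then $H^1(\OO_Z)$ is a quotient of $H/x^jH$. As $\ell(H/xH)=g$, we get
$$\ell(M)\leq\ell(H^1(\OO_Z))\leq jg.$$

On the other hand $x^{j-1}\OO_Z\cong\OO_{Z_1}$ for a nonempty subscheme $Z_1$ without closed associated points. So $Z_1$ contains an integral curve $\Gamma$. The morphism $(a:b):\Gamma\to\mathbb{P}^1_k$ is finite, so the sections $a^ib^{n-i}$ of $\OO_\Gamma(n)$ are linearly independent over $k$. They lie in the image of $x^{j-1}M$, whence $\ell(x^{j-1}M)\geq n+1$. For $0\leq i<j$ the module $x^iM/x^{i+1}M$ maps onto $x^{j-1}M$. Therefore
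$$\ell(M)\geq j(n+1),$$
and $n<g$. This proves the first assertion.

For $n\geq1$ the Koszul complex $0\to\OO_X(n-1)\to\OO_X(n)^2\to\OO_X(n+1)\to0$ yields the exact sequence
$$0\to\ov{I^{n+1}}/J\ov{I^n}\to H^1(\OO_X(n-1))\to H^1(\OO_X(n))^2.$$
If $g\leq1$, it gives $\ov{C}=0$ and $\ov{I^2}/JI\cong H$. This module is generated by $g$ elements, because $\ell(H/xH)=g$.
\end{proof}

\begin{lem}\label{overring}
Let $d=2$, $D=R/xR$ and $D'=H^0(X,\OO_X/x\OO_X)$. Then $D'$ is a finite $D$-subalgebra of the total quotient ring of $D$, and $D'/D\cong(0:_Hx)$. Moreover $D'\otimes_Rk'$ is local for every field extension $k'$ of $k$.
\end{lem}

\begin{proof}
Let $E$ be the closed fiber of $X$ and $U=X\setminus E$. In \v Cech cohomology the restriction map $H\to H^1(U,\OO_U)=H^2_\m(R)$ is the direct limit of the maps
$$\ov{I^{2n}}/(a^n,b^n)\ov{I^n}\longrightarrow R/(a^n,b^n).$$
These are injective, by (A) applied to $\q=(a^n,b^n)$. So $H\to H^1(U,\OO_U)$ is injective.

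The ring $H^0(U,\OO_U/x\OO_U)$ is the total quotient ring $\mathrm{Q}(D)$. Multiplication by $x$ on $\OO_X$ and on $\OO_U$ gives compatible exact sequences
$$0\to D\to D'\to(0:_Hx)\to0,\qquad 0\to D\to\mathrm{Q}(D)\to(0:_{H^1(U,\OO_U)}x)\to0.$$
The first assertions follow.

The morphism from the zero scheme of $x$ to $\Spec D'$ is surjective, hence so is $E\to\Spec(D'\otimes_Rk)$. Since $H^0(X,\OO_X)=R$, the fiber $E$ is geometrically connected \cite[III, 4.3.4]{EGA}. This gives the last assertion.
\end{proof}

We now bound the length of an extension of this kind.

\begin{lem}\label{curve}
Let $(D,\n)$ be a one-dimensional Cohen-Macaulay local ring with residue field $K$. Let $\{D_j\}$ be a multiplicative filtration of ideals, cofinal with the powers of $\n$, with $D_0=D$ and $D_1=\n$. Assume that $G=\bigoplus D_j/D_{j+1}$ is a reduced one-dimensional complete intersection with $a$-invariant $\alpha$. If $D'\subseteq\mathrm{Q}(D)$ is a finite local $D$-algebra with residue field $K$, then
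$$\ell(D'/D)\leq\sum_{j<\alpha}\dim_KG_j.$$
\end{lem}

\begin{proof}
Choose $s\in\n$ whose initial form $s^*$ is regular on $G$. The order function $\nu$ of the filtration extends to $\mathrm{Q}(D)=D[1/s]$ by $\nu(h/s^n)=\nu(h)-n\nu(s)$. The associated graded ring of $\mathrm{Q}(D)$ is $G[1/s^*]$. It is reduced, so $\nu(\phi^n)=n\nu(\phi)$ for all $\phi$.

Let $\phi$ lie in the maximal ideal of $D'$, say $\phi^n\in\n D'$. As $\nu$ is bounded below on $D'$, we have $\nu(\phi^{nr})\geq r-\mathrm{const}$ for all $r$. Hence $\nu(\phi)>0$. The residue fields of $D$ and $D'$ agree, so $D'\subseteq D+\{\nu\geq1\}$.

The modules $D+\{\nu\geq j\}$ intersect in $D$, because $D_j\subseteq s^nD$ for $j\gg n$. Their successive quotients are the components of $G[1/s^*]/G=H^1_{G_+}(G)$. Thus
$$\ell(D'/D)\leq\sum_{j\geq1}\dim_K[H^1_{G_+}(G)]_j=\sum_{j\geq1}\dim_KG_{\alpha-j}$$
by graded local duality.
\end{proof}

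The last lemma is needed only in positive residue characteristic. It is a variant of the classical lemma behind Bertini's theorem (compare \cite{Z41}).

\begin{lem}\label{constants}
Let $W$ be an integral projective variety of dimension $c+1$ over an algebraically closed field $\bar k$ of characteristic $p>0$, and let $(g_0:\cdots:g_m):W\to\mathbb{P}^m$ be a finite morphism. Put $K=\bar k(u_{ji}\mid 1\leq j\leq c,\ 0\leq i\leq m)$. Then the subscheme of $W_K$ defined by the $c$ equations $\sum_iu_{ji}g_i=0$ has a point whose residue field $L$ satisfies $L^p\cap K=K^p$.
\end{lem}

\begin{proof}
We may assume that $g_0\neq0$. Put $f_i=g_i/g_0$. The equations define a vector bundle over $W$, whose function field is
$$L=\bar k(W)(u_{ji}\mid i\geq1),\qquad\mbox{with }\ u_{j0}=-\sum_{i\geq1}f_iu_{ji}.$$
Any $c$ hyperplanes meet the image of $W$, so the bundle maps onto the affine space of the $u_{ji}$. Hence $K\subseteq L$, and the generic point of the bundle is a point of our subscheme.

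Let $h\in L^p\cap K$. For $i\geq1$, the derivation of $L$ over $\bar k(W)$ with respect to $u_{ji}$ kills $h$. In terms of the partial derivatives of $K$, this says that
$$\frac{\partial h}{\partial u_{ji}}=f_i\,\frac{\partial h}{\partial u_{j0}}.$$
If $\partial h/\partial u_{j0}\neq0$ for some $j$, then every $f_i$ lies in $K$. In that case $K$ has transcendence degree at least $(c+1)+cm>c(m+1)$ over $\bar k$, which is absurd. So all the partial derivatives of $h$ vanish, and $h\in K^p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
Put $a_j=\sum_iu_{ji}g_i$ and
$$A=R[u]_{\m R[u]}/(a_1,\ldots,a_{d-2}).$$
By Lemma \ref{special}, $A$ is an excellent normal local domain of dimension two, $IA$ is integrally closed, and it suffices to prove the required property for $IA$.

Let $A^\sharp$ be defined in the same way from $R^\sharp$. It is flat over $A$, its maximal ideal is $\m A^\sharp$, and its residue field is $K$. The ring $A^\sharp/xA^\sharp$ is the quotient of $Q[u]_{\m Q[u]}$ by the $a_j$. The initial forms $\sum_iu_{ji}v_i$ of these elements are a regular sequence, since $\dim G_V=1$. So $A^\sharp/xA^\sharp$ is Cohen-Macaulay of dimension one, and the weights induce on it a filtration with associated graded ring $G_V$. The $a$-invariant of $G_V$ is $\alpha$. In particular $x\neq0$ in $A$.

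Let $X$, $H$ and $D'$ be as in Lemma \ref{overring}, for the ideal $IA$. By that lemma, $D'\otimes_AA^\sharp$ is a finite local algebra over $A^\sharp/xA^\sharp$, contained in its total quotient ring, and its residue field $K'$ is purely inseparable over $K$.

We claim that $K'=K$. This is clear in characteristic zero. Otherwise note that $K'$ embeds over $K$ in the residue field of each point of the closed fiber of $X\times_AA^\sharp$. By Lemma \ref{special}(1), this fiber is cut out in $\Proj(\ov{\R}(I)\otimes_RK)$ by the equations $\sum_iu_{ji}g_it=0$. Apply Lemma \ref{constants} to a $(d-1)$-dimensional component $W$ of $\Proj(\ov{\R}(I)\otimes_R\bar k)$, with its reduced structure. We obtain $K'\subseteq L$ with $L^p\cap K=K^p$, and the claim follows.

Lemmas \ref{overring} and \ref{curve} now give
$$\ell(0:_Hx)\leq\sum_{j<\alpha}\dim_K[G_V]_j.$$
The right-hand side is $0$ if $\alpha\leq0$ and $1$ if $\alpha=1$. Lemma \ref{vanishing} completes the proof.
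\end{proof}

\section{Main Theorem}

We now show that the criterion of Section 2 applies to ideals with few generators.

\begin{thm}\label{main}
Let $(R,\m)$ be a regular local ring of dimension $d\geq2$ with infinite residue field, $I$ an integrally closed $\m$-primary ideal and $J$ a minimal reduction of $I$.
\begin{enumerate}
\item If $\mu(I)\leq d+4$, then $\ov{S}=0$. That is, $\ov{I^{n+1}}=J^nI$ for all $n\geq0$, and in particular $I$ is normal.
\item If $\mu(I)\leq d+7$, then $\ov{C}=0$ and $\ov{S}\cong(\ov{I^2}/JI)[X_1,\ldots,X_d](-1)$ is a cyclic $\R(J)$-module.
\end{enumerate}
In both cases we also have:
\begin{itemize}
\item[(i)] $\ov{I^{n+1}}=J\ov{I^n}$ and $I^{n+1}=JI^n$ for all $n\geq2$.
\item[(ii)] $G(I)$, $\ov{G}(I)$, $\R(I)$ and $\ov{\R}(I)$ are Cohen-Macaulay.
\item[(iii)] $\ell(\ov{I^{n+1}}/I^{n+1})=\ell(\ov{I^2}/I^2)\binom{n+d-2}{d-1}$ for all $n\geq1$. Hence $I$ is normal as soon as one power $I^n$ with $n\geq2$ is integrally closed.
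\end{itemize}
\end{thm}

\begin{proof}
After completion we may assume that $R$ is excellent. By (B), assertions (1) and (2) amount to $(\mathrm{P}_0)$ and $(\mathrm{P}_1)$. We prove them by induction on $d$.

If $d=2$, then $G_V=K[y_1]$ and $\alpha<0$. So every $I$ has property $(\mathrm{P}_0)$, by Proposition \ref{criterion}. If $d\geq3$ and $I\not\subseteq\m^2$, the ring $R_1$ of Lemma \ref{special} is regular and $\mu(I_1)=\mu(I)-1$, so the induction hypothesis applies. We may therefore assume that $d\geq3$, $I\subseteq\m^2$ and $\mu(I)\leq d+7$.

We use the $\m$-fullness of integrally closed ideals, as in \cite{G87,W87}. Choose $x\in\m\setminus\m^2$ such that $v(x)=v(\m)$ for every Rees valuation $v$ of $I$. Then $\m I:x=I$. The kernel and the cokernel of $x$ on $R/\m I$ have the same length. Writing $\n$ for the maximal ideal of $Q=R^\sharp/xR^\sharp$, we obtain
\begin{equation}\label{full}
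\mu(I)=\ell(Q/\n IQ).
\end{equation}
To begin with, give all the parameters of $Q$ weight one, so that $\rho\geq2$. Reading \eqref{full} modulo $\n^{\rho+2}$ gives
\begin{equation}\label{count}
\mu(I)\geq\binom{\rho+d-1}{d-1}+\dim_{\bar k}\big[\bar k[y_1,\ldots,y_{d-1}]/(V)\big]_{\rho+1}.
\end{equation}
Hence $(d,\rho)$ is one of $(4,2)$, $(3,3)$ and $(3,2)$. In the first two cases $\mu(I)\geq10>d+4$, so only $(\mathrm{P}_1)$ has to be proved there.
\vskip 2mm

\noindent\emph{The case $(d,\rho)=(4,2)$.} Here $\alpha=1$. By \eqref{count}, the base scheme of $V$ in $\mathbb{P}^2$ imposes at most one condition on cubics. So it is empty or a reduced point. Let $\Sigma\subseteq\mathbb{P}^2_K$ be defined by the two generic quadrics. Away from the base scheme, $\Sigma$ is the generic fiber of a map from a vector bundle over an open subset of $\mathbb{P}^2$ to an affine space of the same dimension. So it is finite and reduced there. At a base point the members of $V$ generate the maximal ideal, and hence so do two generic members. Thus $\Sigma$ is finite and reduced. It follows that $G_V$ is a generically reduced complete intersection of dimension one, hence reduced, and Proposition \ref{criterion} gives $(\mathrm{P}_1)$.
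\vskip 2mm

When $d=3$ we write $y,z$ for the parameters of $Q$, and we use the following remark. \emph{For any choice of weights, $G_V$ is reduced of dimension one if the greatest common divisor $h$ of $V$ is squarefree.} Indeed, $\sum u_iv_i=h\sum u_i(v_i/h)$. The second factor is linear in the $u_i$ with coprime coefficients. So in $K[y,z]$ it is either a unit, or irreducible and prime to $h$.
\vskip 2mm

\noindent\emph{The case $(d,\rho)=(3,3)$.} Here $\alpha=1$. By \eqref{count} the ideal $(V)$ contains all quartics, so $h=1$. We get $(\mathrm{P}_1)$.
\vskip 2mm

\noindent\emph{The case $(d,\rho)=(3,2)$.} Here $\alpha=0$. If $h$ is squarefree we get $(\mathrm{P}_0)$. Otherwise $V$ is spanned by a square, say $y^2$, and
$$IQ\subseteq(y^2,yz^2,z^3).$$
The ideal on the right has colength $5$ and three generators, so $\mu(I)\geq8$ by \eqref{full}. This finishes the proof of (1).

To prove $(\mathrm{P}_1)$ in this remaining situation, give $y,z$ the weights $3,2$. Then $\rho=6$ and $\alpha=1$, and $V\subseteq\langle y^2,z^3\rangle$ contains a form which is monic of degree two in $y$. So $h$ is squarefree, and we are done, unless $V=\langle y^2\rangle$. In that event
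$$IQ\subseteq(y^2,yz^2,z^4).$$
Now give $y,z$ the weights $2,1$. Then $\rho=4$ and $\alpha=1$, and $V\subseteq\langle y^2,yz^2,z^4\rangle$ again contains a form which is monic of degree two in $y$. We are done unless $V=\langle(y-cz^2)^2\rangle$ for some $c\in\bar k$. After a change of $y$ this would mean that
$$IQ\subseteq(y^2,yz^3,z^5).$$
The last ideal has colength $8$ and three generators, so \eqref{full} would give $\mu(I)\geq11$, contrary to our assumption. This proves (2).
\vskip 2mm

(i) The first equality says that $\ov{C}=0$. Write $\ov{I^2}=JI+R\omega$. Then $I^2=JI+\b\omega$ for some ideal $\b$. Since $I\omega\subseteq\ov{I^3}=J\ov{I^2}=J^2I+J\omega$, we get
$$I^3=JI^2+\b I\omega\subseteq JI^2+J\b\omega\subseteq JI^2.$$

(ii) By (i) and (A), we have $J\cap I^{n+1}=JI^n$ and $J\cap\ov{I^{n+1}}=J\ov{I^n}$ for all $n\geq0$. So $G(I)$ and $\ov{G}(I)$ are Cohen-Macaulay by the criterion of Valabrega and Valla \cite{VV78}. Both reduction numbers are at most $d-1$. This follows from (i) if $d\geq3$, and from $(\mathrm{P}_0)$ if $d=2$. Hence both $a$-invariants are negative, and both Rees algebras are Cohen-Macaulay \cite[Theorem 1.1]{GN94}.

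(iii) By (i) and (B), the modules $\ov{I^{n+1}}/J^nI$ and $I^{n+1}/J^nI$ are direct sums of $\binom{n+d-2}{d-1}$ copies of $\ov{I^2}/JI$ and $I^2/JI$, respectively. Subtract their lengths.
\end{proof}

\section{Applications and Examples}

The statements of Theorem \ref{main} which do not mention $J$ hold for an arbitrary residue field, as one sees by passing to $R[u]_{\m R[u]}$. Normality and Cohen-Macaulayness can be checked locally, so we obtain the following extension of the results on polynomial rings in \cite{EGHU,AM}.

\begin{cor}
Let $k$ be any field and $I$ an integrally closed ideal of finite colength in $k[x_1,\ldots,x_d]$, with $d\geq2$. If $I$ is generated by $d+7$ polynomials, then $\R(I)$ and $\ov{\R}(I)$ are Cohen-Macaulay. If it is generated by $d+4$ polynomials, then $\R(I)$ is normal as well.
\end{cor}

Next we consider ideals coming from numerical semigroup rings, the setting of \cite{M26}.

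\begin{cor}
Let $a\leq b\leq c$ be positive integers with greatest common divisor one. Let $\varphi:k[[x,y,z]]\to k[[t]]$ send $x,y,z$ to $t^a,t^b,t^c$, and put $I=\varphi^{-1}(t^nk[[t]])$ with $n\geq1$. Then $\R(I)$ is Cohen-Macaulay if $a\leq7$, and it is normal if $a\leq4$.
\end{cor}

\begin{proof}
The ideal $I$ is integrally closed and of finite colength. The kernel of $\varphi$ has at most three generators \cite{H70}, and $\varphi(I)$ is a free $k[[t^a]]$-module of rank $a$. So $\mu(I)\leq a+3$.
\end{proof}

We end by showing that the bounds are optimal. The examples are given in $R=\mathbb{C}[[x,y,z]]$. To pass to dimension $d>3$, adjoin $d-3$ variables both to the ring and to the ideal. This leaves $\mu(I)-d$ unchanged, preserves integral closedness and non-normality, and replaces $G(I)$ and $\ov{G}(I)$ by polynomial extensions.

We shall use two further facts. First, $\ov{I^3}\subseteq J$ by the Brian\c con-Skoda theorem \cite{LT81}. Second, the associated graded ring is Cohen-Macaulay whenever the Rees algebra is \cite[Theorem 1.1]{GN94}.

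The first example is well known (see \cite{HS06,AM}). It shows that normality fails with $d+5$ generators.

\begin{ex}
Let
$$I=\ov{(x^7,y^3,z^2)}=(x^7,\ x^5y,\ x^3y^2,\ y^3,\ x^4z,\ x^2yz,\ y^2z,\ z^2).$$
For the weights $6,14,21$, the ideal $\ov{I^n}$ is generated by the monomials of weight at least $42n$. The monomial $x^6y^2z$ has weight $85$, and it is not divisible by any of the monomials $x^7,y^3,z^2$ of weight $42$. So it lies in $\ov{I^2}\setminus I^2$.
\end{ex}

In the other two examples $x,z,y$ have the weights $1,2,5$. The next one is a weighted relative of the example of Huckaba and Huneke \cite{HH99}. It shows that $\ov{\R}(I)$ need not be Cohen-Macaulay with $d+8$ generators.

\begin{ex}
In $P=\mathbb{C}[[x,z]]$ consider the integrally closed ideal
$$\a=(z,x^2)\prod_{j=1}^4(z-jx^2,\,x^3),$$
and put $I=\ov{y^2R+\a R}$. By Zariski's theory, $\a$ has five Rees valuations. One is the weight valuation $v_0$. The others are the valuations $v_j$ which are monomial in $x$ and $z-jx^2$, with values $1$ and $3$. We have $v_0(\a)=10$ and $v_j(\a)=11$. Put
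$$\a_i=\{h\in P\mid h^2\in\ov{\a^i}\}=\{h\in P\mid v_0(h)\geq5i,\ v_j(h)\geq11i/2\mbox{ for }1\leq j\leq4\}.$$
Then
$$\ov{I^n}=y^{2n}R+\sum_{i=1}^{2n}y^{2n-i}\a_i.$$
Indeed, the elements of each summand have their squares in $\ov{I^{2n}}$. For the other inclusion, extend each Rees valuation $v$ to $R$ by giving $y$ the value $v(\a)/2$.

Let $F=\prod_j(z-jx^2)$ and $r=\lceil i/2\rceil$. The ideal $\a_i$ is generated by weighted forms. It contains no form of weight less than $5i$, and all forms of weight at least $5i+r$. In weight $5i+r-s$, for $1\leq s\leq r$, it consists of the multiples of $F^s$. The forms of weight $w$ in $P$ have dimension $\lfloor w/2\rfloor+1$. So these multiples have codimension $4s$, except that for $i=1$ the codimension is $3$.

In particular $\a_1=(z,x^2)^3$. Since $\a_2=\a$ has order five, it needs at most six generators, and $\mu(I)\leq1+4+6=11$. We also find
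\begin{align*}
\ell(P/\a_{2r})&=5r(5r+1)+2r(r+1) &&(r\geq1),\\
\ell(P/\a_{2r-1})&=(5r-2)^2+2r(r+1) &&(r\geq2),
\end{align*}
and $\ell(P/\a_1)=12$. Hence $\ell(R/I)=46$ and $\ell(\ov{I^{r-1}}/\ov{I^r})=54r^2-11r+4$ for $r\geq2$. The Hilbert series of $\ov{G}(I)$ is therefore
$$\frac{46+60t+t^2+t^3}{(1-t)^3}.$$
So $\ov{\e}_0(I)=108$ and $\ov{\e}_1(I)=65$. By the formula preceding \cite[Proposition 2.4]{MOR},
$$\ell(\ov{I^2}/JI)=\ov{\e}_0(I)+2\ell(R/I)-\ell(I/\ov{I^2})=108+92-198=2.$$
Thus $\ov{\e}_1(I)=\ov{\e}_0(I)-\ell(R/I)+\ell(\ov{I^2}/JI)+1$. Under this equality, \cite[Theorem 3.1]{MOR} states that $\depth\ov{G}(I)\geq d-1$, and that $\ov{G}(I)$ is Cohen-Macaulay if and only if $\ov{I^3}\not\subseteq J$. Hence $\depth\ov{G}(I)=2$, and $\ov{\R}(I)$ is not Cohen-Macaulay. By Theorem \ref{main}, $\mu(I)=11$.
\end{ex}

The last example shows that $\R(I)$ need not be Cohen-Macaulay with $d+8$ generators.

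\begin{ex}
Let $R_{\geq w}$ be the ideal generated by the forms of weight at least $w$. Put $f=z^3+z-1$. In the plane $x=1$ consider the six points
$$\{y=0,\ f=0\}\ \cup\ \{y=1,\ z^3=1\}.$$
Let $V$ be the space of forms of weight $10$ which vanish at these points, and let $I=VR+R_{\geq11}$.

If $h$ is integral over $I$, then $h\in R_{\geq10}$, and a power of its component of weight $10$ vanishes at the six points. So $I$ is integrally closed.

After setting $x=1$, the forms of weight $10$ are spanned by the ten monomials $y^2$, $yz^i$ $(i\leq2)$ and $z^i$ $(i\leq5)$. The points impose independent conditions on $1,z,z^2,y,yz,yz^2$. Hence $V$ has the basis
$$p_0=y^2-y,\qquad p_1=f-yz,\qquad p_2=zp_1,\qquad p_3=z^2f-y.$$
Modulo $x$, the forms $p_0$ and $p_3$ are $y^2$ and $z^5$. Since also $yz^3\in I$, it follows that $\m I=xV+R_{\geq12}$. There are eleven monomials of weight $11$, so $\mu(I)=4+(11-4)=11$.

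We have $z=p_2/p_1$, $p_3-z^2p_1=y(z^3-1)$ and $zp_3-p_1=(z^3-1)f$. The first two identities show that the ratios of the $p_i$ generate $\mathbb{C}(y,z)$. So the standard graded algebra $\mathbb{C}[V]$ is a three-dimensional hypersurface. Together the three identities give
$$p_0p_1(p_2p_3-p_1^2)=(p_1p_3-p_2^2)(p_1p_3-p_2^2-p_1^2).$$
This quartic is linear in $p_0$ with coprime coefficients, so it is irreducible, and it defines $\mathbb{C}[V]$. Consequently the quotient of $\mathbb{C}[V]$ by any three linear forms is nonzero in degree three.

Taking components of weight $10n$ maps $\bigoplus I^n/\m I^n$ onto $\mathbb{C}[V]$. Hence $I^3\neq JI^2$, while $I^3\subseteq J$. By \cite{VV78} the ring $G(I)$ is not Cohen-Macaulay, and so neither is $\R(I)$.
\end{ex}

By Theorem \ref{main}, a normal $\m$-primary ideal whose Rees algebra is not Cohen-Macaulay needs at least $d+8$ generators. We do not know whether this number is attained by a normal ideal.

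\end{document}
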